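\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand{\alphabet}{\mathrm{A}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\M}{\mathbf{M}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\PSPACE}{\textsc{PSPACE}}

\title{Convergence along normal sequences via arbitrary matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

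\begin{document}
\maketitle

\begin{abstract}
Bienvenu, Cifuentes and Gimbert proved that $\norm{\vv\M_{X[1]}\cdots\M_{X[n]}}$ converges exponentially fast when $X$ is normal, $\vv$ is non-negative and the matrices $\M_a$ are non-negative and superfair. We remove both assumptions on the matrices, allow any ergodic measure in place of the uniform one, and find the optimal rate. For arbitrary complex matrices and vectors, $\vv\M_{X[1]}\cdots\M_{X[n]}\uu$ converges exponentially fast on \emph{every} generic sequence in the support of the measure if and only if it converges on \emph{almost every} sequence. In particular, quantum betting automata do not succeed on normal sequences. We also obtain a Schnorr--Stimm dichotomy for odds given by an arbitrary ergodic measure. For non-negative matrices we determine the exact growth rate along each normal sequence, and we show that distinguishing the three cases of Bienvenu, Cifuentes and Gimbert is \PSPACE-complete.
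\end{abstract}

\section{Introduction}

\subsection{Normality against finite memory}

A sequence $X$ over a finite alphabet $\alphabet$ is \emph{normal} if each word $w$ occurs in it with limiting frequency $|\alphabet|^{-|w|}$. Schnorr and Stimm~\cite{SS} showed that these are exactly the sequences on which no deterministic finite automaton can win an unbounded amount by fair betting. Random transitions do not let the automaton win with positive probability~\cite{LSS,BGP}. Bienvenu, Cifuentes and Gimbert then showed that they do not let it win in expectation either, by means of the following theorem. A family $(\M_a)_{a\in\alphabet}$ of non-negative matrices is \emph{superfair} if $\sum_a\norm{\vv\M_a}\le|\alphabet|\,\norm{\vv}$ for all $\vv\geq\zero$, the norm being the $\ell^1$ norm.

\begin{theorem}[\cite{BCG}]\label{thm:bcg}
For a superfair family, a vector $\vv\ge\zero$ and a normal sequence $X$, the sequence $\norm{\vv\M_{X[1]}\cdots\M_{X[n]}}$ converges exponentially fast.
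\end{theorem}

Their proof follows the support of the current vector and uses contraction in the Hilbert metric, so it depends on non-negativity throughout. It is written for the uniform measure, and it does not identify the rate. We show that the only thing needed is almost sure convergence, a condition which is obviously necessary.

Several earlier results are close to ours. The Schnorr--Stimm dichotomy for positive Bernoulli measures is in~\cite{BGP}. Cifuentes, Figueira, Bendersky and Moroni~\cite{CFBM} recently proved that a finite quantum memory does not lower the asymptotic error frequency of a predictor; that quantity is insensitive to subexponential gains, which are the issue here. Darwin and Kiefer~\cite{DK} expressed the almost sure growth rates of likelihood ratios of hidden Markov models through Lyapunov exponents. Fan and Wu~\cite{FW} proved that the growth rate of a product of non-negative matrices exists at generic points, assuming that some product is strictly positive. Finally, Bougerol and Picard~\cite[Lemma~3.4]{BP} showed that a stationary ergodic product of matrices which tends to zero almost surely has a negative Lyapunov exponent. Their lemma, which is related to a theorem of Kesten~\cite{Kes} and has a superadditive version~\cite{Kan}, is the idea behind one step of our proof.

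\subsection{Notation and terminology}

We mostly use the notation of~\cite{BCG}. The empty word is $\Lambda$, and $w[i\ldots j]$ is the factor of $w$ from position $i$ to position $j$. For $w=a_1\cdots a_n$ we put $\M_w=\M_{a_1}\cdots\M_{a_n}$. The norm of a vector or a matrix is the sum of the absolute values of its entries. The $\e_i$ are the basis row vectors, $\one$ is the all-ones column, and $\ln0=-\infty$.

The \emph{rate} of a sequence $x_n$ with finite limit $\ell$ is $\limsup\frac1n\ln|x_n-\ell|$. Thus $x_n$ converges exponentially fast exactly when its rate is negative.

\begin{definition}
A function $f:\alphabet^*\to\mathbb C$ has \emph{finite rank} if $f(w)=\vv\M_w\uu$ for some complex square matrices $(\M_a)_{a\in\alphabet}$, row vector $\vv$ and column vector $\uu$.
\end{definition}

These are the functions computed by weighted automata~\cite{BR}.

Throughout, $\mu$ is a shift-invariant ergodic probability measure on $\alphabet^\omega$. We write $\mu(w)$ for the measure of the set of sequences beginning with $w$, and $L=\{w:\mu(w)>0\}$. We denote by $Z=(Z[n])_{n\in\mathbb Z}$ the two-sided stationary ergodic process with marginals $\mu$, and by $\sigma$ the shift. A sequence $X$ is \emph{$\mu$-normal} if its prefixes are in $L$ and each word $w$ has limiting frequency $\mu(w)$ in $X$. Almost every sequence is $\mu$-normal, and for the uniform measure this is ordinary normality.

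Here is our main result.

\begin{theorem}\label{thm:main}
Let $\mu$ be ergodic and let $f$ have finite rank. The following are equivalent.
\begin{enumerate}
\item $f(Z[1\ldots n])-f(Z[1\ldots n-1])\to0$ almost surely.
\item $f(Z[1\ldots n])$ converges to a finite limit almost surely.
\item $f(X[1\ldots n])$ converges exponentially fast for every $\mu$-normal $X$.
\end{enumerate}
In this case there is $\lambda\in[-\infty,0)$ such that the rate is at most $\lambda$ on every $\mu$-normal sequence, and equals $\lambda$ on a set of positive measure. If the limit is $0$ almost surely, then it is $0$ on every $\mu$-normal sequence.
\end{theorem}

For a superfair family, $f(w)=\vv\M_w\one$ is a non-negative supermartingale under the uniform measure, so it converges almost surely and Theorem~\ref{thm:bcg} follows. The constant $\lambda$ is given by a formula in Section~\ref{sec:main}, and for superfair families the optimal rate is the Lyapunov exponent of explicit matrices (Corollary~\ref{cor:superfair}).

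When the source is not uniform, the odds of the game should also be set by $\mu$. A \emph{finite-rank gambler} is a finite-rank function $\nu:\alphabet^*\to[0,\infty)$ with $\sum_a\nu(wa)\le\nu(w)$. Its \emph{capital} after $w\in L$ is $D(w)=\nu(w)/\mu(w)$, which need not have finite rank. The gambler is \emph{deterministic} if it splits its capital among the letters in proportions $\nu(wa)/\nu(w)$ given by the state of a deterministic finite automaton after reading $w$. Let $h$ be the entropy rate of $\mu$, in natural units.

\begin{theorem}\label{thm:odds}
Let $\mu$ be ergodic and let $X$ be $\mu$-normal.
\begin{itemize}
\item[(i)] If $\liminf\frac1n\ln\mu(X[1\ldots n])\ge-h$, the capital of every finite-rank gambler converges exponentially fast along $X$. Its rate is at most a negative constant depending only on $\mu$ and the gambler, and this constant is attained on a set of positive measure. The limit is $0$ unless $\mu$ itself has finite rank.
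\item[(ii)] Otherwise, some deterministic gambler has $\limsup\frac1n\ln D(X[1\ldots n])>0$.
\end{itemize}
\end{theorem}

If $\mu$ is a Markov measure, the condition in (i) is determined by block frequencies and holds for all $\mu$-normal sequences. For hidden Markov measures, (ii) can occur (Example~\ref{ex:xor}).

For non-negative matrices and the uniform measure, we obtain the exact growth rate on each normal sequence. Consider the graph with an edge $i\to j$ labelled $a$ whenever $\M_a(i,j)>0$. For a strongly connected component $C$, let $\M^C_a$ be the submatrices indexed by $C$, and let $\gamma_C=\lim\frac1n\E\ln\norm{\M^C_{Z[1\ldots n]}}$ be their top Lyapunov exponent. Given $\vv\ge\zero$ and $X$, call $C$ \emph{persistent} if some infinite path labelled $X$ starts in the support of $\vv$ and ultimately stays in $C$.

\begin{theorem}\label{thm:exact}
Let $\mu$ be uniform, let $(\M_a)$ be any non-negative matrices, let $\vv\geq\zero$ and let $X$ be normal. If no component is persistent, $\vv\M_{X[1\ldots n]}$ is ultimately $\zero$. Otherwise
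\[
\lim_{n\to\infty}\frac1n\ln\norm{\vv\M_{X[1\ldots n]}}=\max\{\gamma_C: C\text{ persistent}\}>-\infty .
\]
\end{theorem}

Unlike in~\cite{FW}, no product is required to be positive.

\subsection{Quantum finite betting automata}

We first apply Theorem~\ref{thm:main}, with $\mu$ uniform, to gamblers with the quantum memory used for prediction in~\cite{CFBM}. Such an automaton consists of
\begin{itemize}
\item a density matrix $\rho$ on a finite-dimensional Hilbert space;
\item finitely many completely positive maps $\mathcal I_o$, indexed by outcomes $o$, whose sum preserves the trace;
\item for each outcome $o$ and letter $a$, a quantum channel $\mathcal T_{o,a}$ and a bet $b(o,a)\ge0$, with $\sum_ab(o,a)=|\alphabet|$.
\end{itemize}
In each round the automaton measures its memory with $(\mathcal I_o)$ and gets an outcome $o$. It then sees a letter $a$, multiplies its capital by $b(o,a)$ and applies $\mathcal T_{o,a}$. Let $C_w$ be its random capital after reading $w$, with $C_\Lambda=1$. Probabilistic automata are the diagonal special case.

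\begin{corollary}\label{cor:quantum}
For a sequence $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is normal.
\item For every quantum betting automaton, $\E[C_{X[1\ldots n]}]$ converges exponentially fast.
\item For every quantum betting automaton, $C_{X[1\ldots n]}$ converges exponentially fast with probability~$1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each of 2 and 3 implies 1 by~\cite{SS}. Suppose that $X$ is normal. For $\theta\in\{1/2,1\}$, the number $\E[C_w^\theta]$ is obtained by applying the linear maps $\sum_ob(o,a)^\theta\,\mathcal T_{o,a}\circ\mathcal I_o$ to $\rho$, for the successive letters $a$ of $w$, and taking the trace. So $w\mapsto\E[C_w]$ has finite rank. It is a non-negative martingale, and Theorem~\ref{thm:main} gives 2.

Call $o$ \emph{risky} if $b(o,\cdot)$ is not identically $1$, and put
\[
r(w)=\E\big[\sqrt{C_w}\,;\ \text{the next outcome is risky}\big].
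\]
This function also has finite rank. By strict concavity of the square root there is $c>0$ such that
\[
\frac1{|\alphabet|}\sum_a\E\sqrt{C_{wa}}\le\E\sqrt{C_w}-c\,r(w).
\]
Hence $\sum_nr(Z[1\ldots n])$ has expectation at most $1/c$, and $r(Z[1\ldots n])\to0$ almost surely. By Theorem~\ref{thm:main}, $r(X[1\ldots n])=O(e^{-2\alpha n})$ for some $\alpha>0$. Write $C_n=C_{X[1\ldots n]}$. Then $\E|C_{n+1}-C_n|^{1/2}\le|\alphabet|^{1/2}\,r(X[1\ldots n])$, so $\sum_ne^{\alpha n}|C_{n+1}-C_n|^{1/2}$ has finite expectation. This gives 3.
\end{proof}

\subsection{Overview of the proof}

The increments of $f$ form a finite-rank function $g$. If $|g|$ were submultiplicative, we could cut a $\mu$-normal sequence into long blocks and bound $g$ by its almost sure growth rate. The obvious submultiplicative bound, $\norm{\M_w}$, is of no use, since the matrices may expand directions that $\vv$ never reaches or that $\uu$ never sees.

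We therefore find a word $pq$ whose occurrences pin down these directions. Between two occurrences, the matrices act on one fixed quotient space, and the norm of this action is comparable to values of $g$ itself. This gives a submultiplicative bound for $|g|$ which loses nothing. Its exponent is negative as soon as $g$ tends to zero almost surely.

Section~\ref{sec:tools} collects the tools, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Theorem~\ref{thm:odds} follows in Section~\ref{sec:odds} from a weighted form of the same estimate. Section~\ref{sec:nonneg} returns to non-negative matrices.

\section{Some elements of ergodic theory and linear algebra}\label{sec:tools}

We use freely Birkhoff's ergodic theorem, the convergence theorem for non-negative supermartingales, and L\'evy's zero--one law. The set $L$ is closed under taking factors. For $x,y\in L$ there is a word $z$ with $xzy\in L$, since both words occur infinitely often in a $\mu$-normal sequence.

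\subsection{Submultiplicative functions}

Call $\Phi:L\to[0,\infty)$ \emph{submultiplicative} if $\Phi(ww')\le\Phi(w)\Phi(w')$ whenever $ww'\in L$. By Kingman's theorem~\cite{Kin}, almost surely
\[
\frac1n\ln\Phi(Z[1\ldots n])\longrightarrow\inf_{k\ge1}\frac1k\E\ln\Phi(Z[1\ldots k])\in[-\infty,\infty).
\]
We call this constant the \emph{exponent} of $\Phi$. The upper bound passes to all $\mu$-normal sequences by a standard block argument (compare~\cite{KS}).

\begin{lemma}\label{lem:blocks}
Let $\beta$ be a real number larger than the exponent of $\Phi$, and let $X$ be $\mu$-normal. Then, uniformly for $0\le s\le t\le n$,
\[
\ln\Phi(X[s+1\ldots t])\le\beta(t-s)+o(n).
\]
\end{lemma}

\begin{proof}
Choose $k$ with $\E\ln\Phi(Z[1\ldots k])<k\beta$, and a real-valued function $\psi\ge\ln\Phi$ on $L\cap\alphabet^k$ with mean $k\beta$. For each residue modulo $k$, cut $X[s+1\ldots t]$ at the positions with that residue. This produces blocks of length $k$ and at most two shorter ones. Averaging the $k$ resulting inequalities gives
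\[
\ln\Phi(X[s+1\ldots t])\le\frac1k\sum_{i=s}^{t-k}\psi(X[i+1\ldots i+k])+O(1).
\]
By $\mu$-normality, $\sum_{i<j}\psi(X[i+1\ldots i+k])=k\beta j+o(n)$ uniformly for $j\le n$. Subtract two such sums.
\end{proof}

\subsection{Finite-rank functions and their increments}

Finite-rank functions are closed under linear combinations and pointwise products, by taking direct sums and tensor products of matrices. If $f(w)=\vv\M_w\uu$, the \emph{delayed} function defined by $f^-(\Lambda)=0$ and $f^-(wa)=f(w)$ also has finite rank. It is computed by the matrices $\left(\begin{smallmatrix}\M_a&\uu\\ \zero&0\end{smallmatrix}\right)$, the row $(\vv,0)$ and the last basis column.

\begin{lemma}\label{lem:increments}
If $\limsup\frac1n\ln|x_n-x_{n-1}|=\lambda<0$, then $x_n$ converges with rate exactly $\lambda$.
\end{lemma}

\begin{proof}
Summing a geometric series gives a limit $\ell$ and a rate at most $\lambda$. The reverse inequality follows from $|x_n-x_{n-1}|\le|x_n-\ell|+|x_{n-1}-\ell|$.
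\end{proof}

\subsection{Entropy}

Let $\pi(Z)$ be the conditional probability, given $(Z[i])_{i\le0}$, of the letter that actually occurs at position $1$. We use the following classical facts~\cite{Shi}. First, $\pi(Z)>0$ almost surely and $\E\ln\pi(Z)=-h$. Second, the numbers
\[
h_k=-\sum_{xa\in L,\ |x|=k}\mu(xa)\ln\frac{\mu(xa)}{\mu(x)}
\]
decrease to $h$. Third, $\frac1n\ln\mu(Z[1\ldots n])\to-h$ almost surely (the Shannon--McMillan--Breiman theorem).

\section{Main result for arbitrary matrices}\label{sec:main}

For a function $\varphi$ of the two-sided sequence, write $S_\varphi(i,j)=\sum_{l=i}^{j-1}\varphi(\sigma^lZ)$. Theorems~\ref{thm:main} and~\ref{thm:odds} both rest on the following statement.

\begin{proposition}\label{prop:key}
For every finite-rank function $g$ there is $\lambda(g)\in[-\infty,\infty)$ with the following properties.
\begin{itemize}
\item[(a)] $\limsup\frac1n\ln|g(X[1\ldots n])|\le\lambda(g)$ for every $\mu$-normal $X$.
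\item[(b)] Equality holds in (a) on a set of positive measure.
\item[(c)] If $\varphi\le0$ is integrable and $g(Z[1\ldots n])\,e^{-S_\varphi(0,n)}\to0$ almost surely, then $\lambda(g)<\E\varphi$.
\end{itemize}
\end{proposition}

Fix a representation $g(w)=\vv\M_w\uu$. Constants below depend only on this representation and on $\mu$.

\subsection{Cuts and bridges}

For a word $x$, define
\[
U(x)=\spn\{\vv\M_s:s\text{ a suffix of }x\},\qquad
W(x)=\spn\{\M_t\uu:t\text{ a prefix of }x\},
\]
where the empty word and $x$ itself count as suffixes and prefixes. Then
\begin{equation}\label{eq:UW}
U(xz)=U(x)\M_z+U(z),\qquad W(xz)=W(x)+\M_xW(z).
\end{equation}
The next lemma provides a linear analogue of the magic words of symbolic dynamics.

\begin{lemma}\label{lem:magic}
There are words $p,q$ with $pq\in L$ such that $U(xp)=U(p)$ whenever $xp\in L$, and $W(qx)=W(q)$ whenever $qx\in L$.
\end{lemma}

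\begin{proof}
Choose $p_0\in L$ maximizing $\dim U(p_0)$ and $q\in L$ maximizing $\dim W(q)$. Since $U(xp_0)\supseteq U(p_0)$ and $W(qx)\supseteq W(q)$, these two words have the required properties, except possibly $p_0q\in L$. Choose $z$ with $p_0zq\in L$ and put $p=p_0z$. If $xp\in L$, then \eqref{eq:UW} gives $U(xp)=U(p_0)\M_z+U(z)=U(p)$.
\end{proof}

Put $U=U(p)$ and $W=W(q)$. A \emph{cut} of a word, or of $Z$, is an index $i$ such that the part up to position $i$ ends with $p$ and the part after position $i$ begins with $q$. A \emph{bridge} is a word $y$ such that $pyq\in L$, the word $py$ ends with $p$, and the word $yq$ begins with $q$. If $i\le j$ are cuts of $w\in L$, then $w[i+1\ldots j]$ is a bridge.

For a bridge $y$, equation~\eqref{eq:UW} and Lemma~\ref{lem:magic} give
\[
U\M_y\subseteq U(py)=U,\qquad \M_yW\subseteq W(yq)=W .
\]
So $\M_y$ also preserves $U_0=\{\x\in U:\x W=0\}$, and it acts on $U/U_0$. On this quotient,
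\[
|\x|_q=\max\{|\x\M_t\uu|:t\text{ a prefix of }q\}
\]
is a norm. Let $N(y)$ be the operator norm of $\M_y$ on $U/U_0$, with $N(y)=0$ if the quotient is trivial. If $y$, $y'$ and $yy'$ are bridges, then $N(yy')\le N(y)N(y')$.

The finitely many vectors $\vv\M_s$, with $s$ a suffix of $p$, span $U$. Hence there is a constant $c$ such that every bridge $y$ satisfies
\begin{equation}\label{eq:N}
N(y)\le c\max\{|g(syt)|:s\text{ a suffix of }p,\ t\text{ a prefix of }q\}.
\end{equation}
Since also $N(\Lambda)\le1$, we can fix $K\ge1$ such that $\norm{\M_a}\le K$ for all letters and $N(y)\le K^{|y|}$ for all bridges.

\subsection{A submultiplicative bound}

For $w\in L$ with first cut $i$ and last cut $j$, put
\[
\Phi(w)=K^{|w|-(j-i)}\,N(w[i+1\ldots j]).
\]
If $w$ has no cut, put $\Phi(w)=K^{|w|}$.

\begin{lemma}\label{lem:Phi}
The function $\Phi$ is submultiplicative, and $|g(w)|\le c'\Phi(w)$ on $L$ for some constant $c'$.
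\end{lemma}

\begin{proof}
Let $ww'\in L$. The cuts of $w$, and those of $w'$ shifted by $|w|$, are cuts of $ww'$. If $ww'$ has no cut, then $\Phi(ww')=\Phi(w)\Phi(w')$. Otherwise, take the bridge between the extreme cuts of $ww'$ and split it at the extreme cuts of $w$ and of $w'$, when these exist. Apply submultiplicativity of $N$. Keep the factors that appear in $\Phi(w)$ and $\Phi(w')$, and bound each other factor $N(y)$ by $K^{|y|}$. This gives $\Phi(ww')\le\Phi(w)\Phi(w')$.

The bound on $g$ is clear for words without cuts. Otherwise, let $i,j$ be the extreme cuts of $w$ and put $y=w[i+1\ldots j]$. By Lemma~\ref{lem:magic}, the row $\x=\vv\M_{w[1\ldots i]}$ is in $U$ and the column $\x'=\M_{w[j+1\ldots|w|]}\uu$ is in $W$. Expanding $\x'$ in a fixed basis of $W$ chosen among the $\M_t\uu$, we get
\[
|g(w)|=|\x\M_y\x'|=O\big(|\x\M_y|_q\,\norm{\x'}\big)=O\big(K^{i}N(y)K^{|w|-j}\big).\qedhere
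\]
\end{proof}

We define $\lambda(g)$ to be the exponent of $\Phi$:
\begin{equation}\label{eq:lambda}
\lambda(g)=\inf_{k\ge1}\frac1k\E\ln\Phi(Z[1\ldots k]).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Item (a) follows from Lemmas~\ref{lem:blocks} and~\ref{lem:Phi}.

Since $\mu(pq)>0$, almost surely $Z$ has infinitely many positive cuts. If $i<j$ are cuts of $Z$, then
\[
\Phi(Z[i-|p|+1\ldots j+|q|])=K^{|pq|}N(Z[i+1\ldots j]).
\]
By Kingman's theorem and stationarity, almost surely every cut $i$ satisfies
\begin{equation}\label{eq:alongcuts}
\frac1j\ln N(Z[i+1\ldots j])\to\lambda(g)\qquad\text{as }j\to\infty\text{ along cuts.}
\end{equation}

(b) By \eqref{eq:N} and \eqref{eq:alongcuts}, almost surely there is an integer $k$ such that
\[
\limsup_n\frac1n\ln|g(Z[k+1\ldots k+n])|\ge\lambda(g).
\]
These countably many events, indexed by $k$, have the same probability. So the one with $k=0$ has positive probability.

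(c) Write $S=S_\varphi$. By stationarity, almost surely $g(Z[k+1\ldots n])e^{-S(k,n)}\to0$ as $n\to\infty$, for every $k$. If $0$ and $j>0$ are cuts, \eqref{eq:N} gives $N(Z[1\ldots j])\le c\,|g(Z[k+1\ldots n])|$ for some $-|p|\le k\le0$ and $j\le n\le j+|q|$. Moreover $S(k,n)\le S(0,j)$, because $\varphi\le0$. Therefore, almost surely on the event that $0$ is a cut,
\[
N(Z[1\ldots j])\,e^{-S(0,j)}\to0\qquad\text{along cuts }j.
\]
It follows that for some $d\ge1$ the event
\[
B=\{0\text{ is a cut, and }N(Z[1\ldots j])\le e^{S(0,j)-1}\text{ for all cuts }j\ge d\}
\]
has probability $\theta>0$. Almost surely, the integers $n\ge0$ with $\sigma^nZ\in B$ have density $\theta$. Keep every $d$-th one and call these $n_0<n_1<\cdots$. They are cuts, consecutive ones differ by at least $d$, and $r/n_r\to\theta/d$. Multiplying the bounds given by $B$ at $n_0,\ldots,n_{r-1}$ yields
\[
\ln N(Z[n_0+1\ldots n_r])\le S(n_0,n_r)-r .
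\]
Divide by $n_r$. By \eqref{eq:alongcuts} and the ergodic theorem, $\lambda(g)\le\E\varphi-\theta/d$.
\end{proof}

\subsection{Fast convergence and the optimal rate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications $3\Rightarrow2\Rightarrow1$ are clear. Assume 1, and let $g=f-f^-$. Proposition~\ref{prop:key}(c) with $\varphi=0$ gives $\lambda(g)<0$. By items (a) and (b) and Lemma~\ref{lem:increments}, statement 3 holds and $\lambda=\lambda(g)$ has the announced properties. If $f(Z[1\ldots n])\to0$ almost surely, apply items (c) and (a) to $f$ itself.
\end{proof}

\begin{corollary}\label{cor:superfair}
Let $\mu$ be uniform and $(\M_a)$ superfair. Let
\[
T=\spn\{\M_w(\M_a-\mathbf I)\one:w\in\alphabet^*,\ a\in\alphabet\},
\]
and let $\gamma_T$ be the exponent of the operator norm $\norm{\M_w|_T}$. Then $\gamma_T<0$, and $\gamma_T$ is the maximum of the rate of $\norm{\vv\M_{X[1\ldots n]}}$ over all $\vv\ge\zero$ and all normal $X$.
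\end{corollary}

\begin{proof}
The increments are $g_\vv(wa)=\vv\M_w(\M_a-\mathbf I)\one=O(\norm{\M_w|_T})$. By Lemmas~\ref{lem:blocks} and~\ref{lem:increments}, every rate is at most $\gamma_T$. Conversely, $T$ is spanned by finitely many columns $\M_t(\M_a-\mathbf I)\one$. Let $\Phi_i$ be the function of Lemma~\ref{lem:Phi} for $g_{\e_i}$. Since $L=\alphabet^*$,
\[
\norm{\M_w|_T}=O\Big(\max_{i,t,a}|g_{\e_i}(wta)|\Big)=O\Big(\max_i\Phi_i(w)\Big).
\]
Thus $\gamma_T\le\max_i\lambda(g_{\e_i})$. By the proof of Theorem~\ref{thm:main}, each $\lambda(g_{\e_i})$ is negative and is the rate on some normal sequence.
\end{proof}

\begin{example}\normalfont
Ergodicity cannot be dropped from Theorem~\ref{thm:main}. Let $\mu$ be the average of the uniform measure on $\{0,1\}^\omega$ and the point mass at $0^\omega$. For a word $w$ with $n_0$ zeros and $n_1$ ones, put $f(w)=2^{n_0}4^{-n_1}$ if $w$ begins with $1$, and $f(w)=0$ otherwise. Then $f$ has finite rank and tends to $0$ almost surely. Let $Y$ be normal with $Y[1]=1$, and let $X$ be the concatenation of the words $Y[1\ldots k]\,0^k$ for $k\geq1$. Then $X$ has the frequencies of $\mu$, but $f(X[1\ldots n])=2^{n/4+o(n)}$.

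The requirement that the prefixes be in $L$ is needed too. Take the point mass at $0^\omega$, the sequence $X=10^\omega$, and the function equal to $|w|$ on words beginning with $1$ and to $0$ elsewhere.
\end{example}

\section{The general game: arbitrary odds}\label{sec:odds}

Fix a finite-rank gambler $\nu$ and put $D_n=D(Z[1\ldots n])$. This is a non-negative supermartingale, so it has an almost sure finite limit $D_\infty$. We first show that a gambler can avoid ruin only if its own matrices can compute $\mu$.

\begin{lemma}\label{lem:simulate}
If $\PP(D_\infty>0)>0$, then $\mu$ has finite rank.
\end{lemma}

\begin{proof}
Write $\nu(w)=\vv\M_w\uu$, and let $V$ be the space of all functions $w\mapsto\x\M_w\uu$. It is finite-dimensional, hence closed under pointwise limits. We show that $\mu\in V$.

Let $0<\varepsilon<1$. For some $c>0$ and $n_0$, the event $G=\{c\le D_n\le(1+\varepsilon)c\text{ for all }n\ge n_0\}$ has positive probability. By L\'evy's law there is $x\in L$ with $|x|\ge n_0$ such that $G$ has conditional probability greater than $1-\varepsilon$ given the prefix $x$. In particular $c\le D(x)\le(1+\varepsilon)c$. Put
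\[
\mu_x(y)=\mu(xy)/\mu(x),\qquad \nu_x(y)=\nu(xy)/\nu(x).
\]
Fix a length $k$. Outside a set of words $y\in\alphabet^k$ of total $\mu_x$-mass less than $\varepsilon$, we have $D(xy)\ge c$, and so $\nu_x(y)\ge(1-\varepsilon)\mu_x(y)$. Hence $\sum_{|y|=k}(\mu_x(y)-\nu_x(y))^+\le2\varepsilon$. Since $\sum_{|y|=k}\nu_x(y)\le1=\sum_{|y|=k}\mu_x(y)$, we obtain
\[
\sum_{|y|=k}|\mu_x(y)-\nu_x(y)|\le4\varepsilon\qquad\text{for every }k.
\]
The function $w\mapsto\frac1n\sum_{|y|<n}\nu_x(yw)$ belongs to $V$. By the last inequality it is everywhere within $4\varepsilon$ of $\frac1n\sum_{|y|<n}\mu_x(yw)$, which tends to $\mu(w)$ by ergodicity. So on any finite set of words, $\mu$ is within $5\varepsilon$ of an element of $V$. As $\varepsilon$ is arbitrary, $\mu\in V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odds}]
(i) Put
\[
P_n=\prod_{l=0}^{n-1}\pi(\sigma^lZ)=e^{S_{\ln\pi}(0,n)},\qquad R_n=\frac{\mu(Z[1\ldots n])}{P_n}.
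\]
Condition on $(Z[i])_{i\le n}$, and sum over the letters $a$ of positive conditional probability. The conditional expectation of $R_{n+1}$ is then $\sum_a\mu(Z[1\ldots n]a)/P_n\le R_n$. So $R_n$ is a non-negative supermartingale, and it is almost surely bounded.

Suppose first that $D_\infty=0$ almost surely. Then $\nu(Z[1\ldots n])/P_n=D_nR_n\to0$. Proposition~\ref{prop:key}(c) with $\varphi=\ln\pi$ gives $\lambda(\nu)<-h$. By item (a) and the hypothesis on $X$,
\[
\limsup\frac1n\ln D(X[1\ldots n])\le\lambda(\nu)+h<0 .
\]
Equality holds with positive probability, by item (b) and the Shannon--McMillan--Breiman theorem.

In the remaining case $\mu$ has finite rank by Lemma~\ref{lem:simulate}, and so does $g=\nu\mu^--\nu^-\mu$. For $wa\in L$,
\begin{equation}\label{eq:ratio}
D(wa)-D(w)=\frac{g(wa)}{\mu(wa)\,\mu(w)} .
\end{equation}
Take $\varphi(Z)=\ln\pi(Z)+\ln\pi(\sigma^{-1}Z)$, so that $e^{S_\varphi(0,n)}=\pi(\sigma^{-1}Z)P_nP_{n-1}$. Almost surely
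\[
g(Z[1\ldots n])\,e^{-S_\varphi(0,n)}=\frac{(D_n-D_{n-1})R_nR_{n-1}}{\pi(\sigma^{-1}Z)}\longrightarrow0 .
\]
Hence $\lambda(g)<-2h$. By \eqref{eq:ratio}, item (a) and Lemma~\ref{lem:increments}, the capital converges along $X$ with rate at most $\lambda(g)+2h<0$. Equality holds with positive probability as before.

(ii) Choose $k$ with $\liminf\frac1n\ln\mu(X[1\ldots n])<-h_k$. Consider the deterministic gambler who remembers the last $k$ letters $x$ and stakes the fraction $\mu(xa)/\mu(x)$ on $a$. During the first $k$ rounds, and when $x\notin L$, it splits its capital evenly. All factors of $X$ are in $L$, so $\mu$-normality gives $\frac1n\ln\nu(X[1\ldots n])\to-h_k$. Thus $\limsup\frac1n\ln D(X[1\ldots n])>0$.
\end{proof}

\begin{example}\label{ex:xor}\normalfont
For a binary sequence $Y$, let $\partial Y[n]=Y[n]+Y[n+1]\bmod2$. Let $\mu$ be the image under $\partial$ of the Bernoulli measure giving probability $1/3$ to the letter $1$. It is ergodic and has full support. Take $Y$ generic for this Bernoulli measure, put $y_k=Y[1\ldots k]$, and let
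\[
X=\partial(y_1\bar y_1y_2\bar y_2\cdots),
\]
where the bar exchanges $0$ and $1$. Since $\partial$ ignores this exchange, $X$ is $\mu$-normal. However, both preimages of $X[1\ldots n]$ contain $n/2+o(n)$ ones, so $\mu(X[1\ldots n])=(2/9)^{n/2+o(n)}$. The one-state gambler $\nu(w)=2^{-|w|}$ reaches capital $(9/8)^{n/2+o(n)}$.

Here $\mu(w)=\norm{\vv\M_w}$ for non-negative $2\times2$ matrices with a strongly connected graph. Their growth rate along $X$ is below $-\ln2\le-h$, while their Lyapunov exponent is $-h$. So Theorem~\ref{thm:exact} does not extend to all ergodic measures.
\end{example}

\section{Non-negative matrices}\label{sec:nonneg}

In this section $\mu$ is uniform and the $\M_a$ are non-negative $m\times m$ matrices. As in~\cite{BCG}, $(\bigstar)$ is the hypothesis that their graph is strongly connected, and $\{i\}\cdot w$ is the support of $\e_i\M_w$.

\subsection{The exact rate under the $(\bigstar)$ hypothesis}

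The following word is a variant of the pseudo-mixing words of~\cite{BCG}.

\begin{lemma}\label{lem:merge}
Assume $(\bigstar)$ and that no $\M_w$ is zero. There is a word $y$ such that, for all $i$, all $x$ and all $k\in\{i\}\cdot x$ with $\{k\}\cdot y\neq\emptyset$,
\[
\{k\}\cdot y=\{i\}\cdot xy\qquad\text{and}\qquad\{k\}\cdot yz\ne\emptyset\text{ for every }z.
\]
\end{lemma}

\begin{proof}
Let $F=\{j\}\cdot z_0$ have maximal cardinality among all sets of this form. If $\{k\}\cdot x\ne\emptyset$, then $(\bigstar)$ gives $x'$ with $j\in\{k\}\cdot xx'$. Then $\{k\}\cdot xx'z_0$ contains $F$, and equals $F$ by maximality. Consequently no word sends $F$ to $\emptyset$: otherwise we could annihilate the rows one after another and obtain a zero product.

Treating $k=1,\ldots,m$ in turn, we build a word $y$ which has, for each $k$, a prefix $y_k$ with $\{k\}\cdot y_k\in\{\emptyset,F\}$. If $k\in\{i\}\cdot x$ and $\{k\}\cdot y_k=F$, then $\{i\}\cdot xy_k=F$ by maximality. Both conclusions follow.
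\end{proof}

\begin{proposition}\label{prop:entries}
Assume $(\bigstar)$ and that no $\M_w$ is zero. Let $\gamma$ be the exponent of $\norm{\M_w}$, and let $\Psi(w)$ be the smallest non-zero entry of $\M_w$. Then $\gamma$ is finite, and $\liminf\frac1n\ln\Psi(X[1\ldots n])\ge\gamma$ for every normal $X$.
\end{proposition}

\begin{proof}
We have $\Psi(ww')\ge\Psi(w)\Psi(w')$, so $\Psi(w)\ge c^{|w|}$ for some $c>0$, and $\gamma$ is finite. By Lemma~\ref{lem:blocks} applied to $1/\Psi$, it suffices to prove the inequality for almost every sequence.

We first consider the rows. By Oseledets' theorem for possibly singular matrices~\cite{Rue}, the limits $\lim\frac1n\ln\norm{\e_i\M_{Z[1\ldots n]}}$ exist almost surely in $[-\infty,\infty)$, and the largest is $\gamma$. Let $G_i$ be the event that the $i$-th limit is $\gamma$, and fix $j$ with $\PP(G_j)>0$. Suppose that $\e_i\M_{Z[1\ldots n]}\ne\zero$. By $(\bigstar)$, some continuation of length at most $m$ puts $j$ in the support of this row. Hence, by non-negativity,
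\[
\PP(G_i\mid Z[1\ldots n])\ge|\alphabet|^{-m}\,\PP(G_j).
\]
By L\'evy's law, almost surely each row is either ultimately zero or has norm $e^{\gamma n+o(n)}$.

We now compare the entries within a row. Let $y$ be as in Lemma~\ref{lem:merge}. By the Borel--Cantelli lemma, almost surely for all large $n$ we can write $Z[1\ldots n]=xx'$, where $x'$ begins with $y$ and $|x'|\le\sqrt n$. Fix $i$, and let $I$ be the set of $k\in\{i\}\cdot x$ with $\{k\}\cdot x'\neq\emptyset$. By the lemma, $\{k\}\cdot x'=\{i\}\cdot xx'$ for all $k\in I$. So every non-zero entry in row $i$ satisfies
\[
\M_{xx'}(i,l)=\sum_{k\in I}\M_x(i,k)\,\M_{x'}(k,l)=e^{O(\sqrt n)}\sum_{k\in I}\M_x(i,k).
\]
It is therefore within a factor $e^{O(\sqrt n)}$ of the norm of the row.
\end{proof}

\subsection{Removing hypothesis $(\bigstar)$}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $\vv\M_{X[1\ldots n]}$ never vanishes, K\"onig's lemma gives an infinite path labelled $X$ from the support of $\vv$, and hence a persistent component. So assume that persistent components exist, and let $\gamma^*$ be the largest of their exponents.

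Let $C$ be persistent, with a path that stays in $C$ from time $s$ on. Every word occurs in $X$ after position $s$, so no $\M_w^C$ is zero. The path gives a non-zero entry of $\M^C_{X[s+1\ldots n]}$ in a fixed row, whose index is in the support of $\vv\M_{X[1\ldots s]}$. Applying Proposition~\ref{prop:entries} to this tail of $X$, we see that $\gamma_C$ is finite and that $\liminf\frac1n\ln\norm{\vv\M_{X[1\ldots n]}}\ge\gamma_C$.

For the upper bound, attach to each component $C$ a word $y_C$. We take a word with $\M^C_{y_C}=\zero$ if there is one, and otherwise the word of Lemma~\ref{lem:merge} for $(\M_a^C)$. Suppose that a path starting in the support of $\vv$ and labelled by a prefix of $X$ stays in $C$ during an occurrence of $y_C$. Then Lemma~\ref{lem:merge} with $x=\Lambda$, together with K\"onig's lemma, shows that $C$ is persistent. Since $y_C$ has a positive limiting frequency, the factors of $X[1\ldots n]$ that avoid it have length $o(n)$. So, uniformly over such paths of length $n$, only $o(n)$ steps are spent in non-persistent components.

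Now expand $\norm{\vv\M_{X[1\ldots n]}}$ as a sum over paths. Group the paths according to their starting vertex and the times and edges at which they change component. There are fewer than $m$ changes, hence $O(n^m)$ groups. The weight of a group is at most a constant times a product of at most $m$ norms $\norm{\M^C_{X[s+1\ldots t]}}$, one for each stay in a component. Let $\beta>\gamma^*$. Each of these norms is at most $e^{\beta(t-s)+o(n)}$, by Lemma~\ref{lem:blocks} if $C$ is persistent, and because $t-s=o(n)$ if it is not. The total is therefore at most $e^{\beta n+o(n)}$.
\end{proof}

\subsection{Complexity of the case disjunction}

Superfair families satisfying $(\bigstar)$ are divided in~\cite{BCG} into three cases. In Case~0, some $\M_w$ is zero. In Case~2, there is a non-zero $\x\ge\zero$ such that $\norm{\x\M_w}$ does not depend on $w$. In the remaining Case~1, as in Case~0, the norm tends to $0$ on all normal sequences. Theorem~\ref{thm:exact} shows that in Case~1 every trajectory which does not vanish decays at exactly the rate $\gamma$ of Proposition~\ref{prop:entries}.

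The algorithm of~\cite{BCG} for deciding the case uses exponential space, and a polynomial-space bound is left open there. It can be obtained without pseudo-mixing words. The use of linear programming below is in the spirit of Chen and Kiefer~\cite{CK}, and the hardness reduction is a standard one (compare~\cite{KRS}).

\begin{proposition}
For superfair families satisfying $(\bigstar)$, with algebraic entries given by polynomials and isolating intervals, the case can be determined in \PSPACE. For rational entries, recognizing Case~0 is \PSPACE-complete, and Case~2 can be recognized in polynomial time.
\end{proposition}

\begin{proof}
To detect Case~0, guess $w$ letter by letter, store only the zero pattern of $\M_w$, and apply Savitch's theorem.

Case~2 holds if and only if some $\x\ge\zero$ with $\x\one=1$ annihilates the space $T$ of Corollary~\ref{cor:superfair}. For rational entries, a basis of $T$ is computable in polynomial time~\cite{Tze}, and what remains is a linear program. For algebraic entries, ask whether there exist $\x\ge\zero$, $m\times m$ matrices $\mathbf B,\mathbf N_a$ and columns $\mathbf c_a$ such that
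\[
\x\one=1,\qquad\x\mathbf B=\zero,\qquad(\M_a-\mathbf I)\one=\mathbf B\mathbf c_a,\qquad\M_a\mathbf B=\mathbf B\mathbf N_a\qquad(a\in\alphabet).
\]
The last two conditions force the column space of $\mathbf B$ to contain $T$, and they can be met with column space exactly $T$. This is an existential sentence over the reals of polynomial size, so it can be decided in \PSPACE~\cite{Can}.

For hardness, reduce from non-universality of nondeterministic automata over $\{0,1\}$, which is \PSPACE-complete~\cite{SM}. We may assume that the language is non-empty and that every state lies on an accepting path. Add a letter $\#$ leading from each final state to each initial state. The adjacency matrices, divided by the number of states, are superfair and satisfy $(\bigstar)$. If $w$ is rejected, then $\M_{\#w\#}=\zero$. If every word is accepted, then every word over $\{0,1,\#\}$ labels a path, and no product is zero.
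\end{proof}

\section{Conclusion and open questions}

For functions computed by matrix products, almost sure convergence is equivalent to exponential convergence on all generic sequences in the support, whatever the ergodic source (Theorem~\ref{thm:main}). When the source also sets the odds, a generic sequence either defeats all finite-rank gamblers or is beaten by a deterministic one, and a single entropy inequality decides which (Theorem~\ref{thm:odds}).

Two questions remain. Example~\ref{ex:xor} shows that both alternatives of Theorem~\ref{thm:odds} occur for hidden Markov measures. Can one decide, given such a measure, whether all its generic sequences fall under the first? Also, our polynomial-space algorithm avoids pseudo-mixing words, so it does not settle the question from~\cite{BCG} of how long the shortest ones can be.

\end{document}
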